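# Non-Hermitian Absorption Spectroscopy of Interacting Fermions at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-Hermitian absorption spectroscopy infers complex energies from auxiliary levels coupled to a dissipative lattice with a small Rabi frequency $\Omega$. Its theory rests on linear response, although the measurement lasts a time of order $\Omega^{-2}$ and transfers a finite fraction of all atoms. Here we prove the absorption law for interacting open fermionic lattices in any dimension. If the system relaxes locally and absorbs across the auxiliary band, the one-body density matrix of the auxiliary levels obeys a closed linear equation with an operator-norm error $O(\Omega^2)$, uniformly in time, system size and shape. We further prove that in an open box of side $L$ the momentum-resolved signal follows the bulk law at all times, up to $O(\Omega^2+\ell/L)$. Here $\ell\sim1+|J|/\Omega^2$ and $J$ is the auxiliary hopping. Neither the power $\Omega^2$ nor the length $|J|/\Omega^2$ can be improved. We finally verify the hypotheses at arbitrary interaction strength for lossy Hatano-Nelson and Rice-Mele chains and for lattices with gain and loss.

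---

Complex energy spectra are a basic signature of dissipative quantum matter. Li and Xu [1] proposed to measure them by placing atoms on auxiliary levels, coupling these weakly to the system, and counting the atoms that remain. The method has been realized with trapped ions [2,3]. For noninteracting atoms, Ref. [1] computed the initial decay rate to second order in $\Omega$ and argued that the decay continues exponentially. It also showed that, at this order and at fixed time, the signal loses its dependence on boundary conditions as the system grows, despite the non-Hermitian skin effect [4]. Boundary independence is likewise known for finite-time propagators [5] and bulk Green's functions [6]; open-boundary spectra are addressed in Ref. [7]. Interactions were treated in Ref. [1] by a Wick approximation and small simulations. Recently, Li and Ueda [8] extended the protocol to general Liouvillians, deriving the initial transfer rate in linear response and testing it on periodic chains.

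These results do not control the measurement in a large sample. The signal develops over a time of order $\Omega^{-2}$. By then an extensive number of atoms has entered the system, where they interact, and the auxiliary atoms have traveled a distance of order $|J|/\Omega^2$. Standard weak-coupling theorems and elimination methods [9–11], and a recent time-uniform bound [12], do not give errors uniform in the system size. The closest size-independent result is that of Kashyap *et al.* [13]. It concerns local observables of a system whose Hamiltonian is itself of order $\Omega^2$, coupled to independent damped ancillas. In spectroscopy, the eliminated part is an interacting lattice, the retained part moves at a speed of order one, and the observable is nonlocal.

In this paper we prove the absorption law in this setting, with an error bound that holds for all times and sizes. The result turns the rate of Ref. [8] into a controlled equation of motion for rapidly mixing systems. For lossy systems, it establishes the formula of Ref. [1] at any interaction strength and determines how large an open sample must be.

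*Momentum-resolved absorption law.*—Consider fermions $c_{x\alpha}$ on a $d$-dimensional lattice $\Lambda$ of $N$ unit cells, with one auxiliary mode $a_x$ per cell. We write $c_x=c_{x1}$ and $\lambda=\Omega/2$. The dynamics is

$$\dot\rho=-i[H,\rho]+\sum_m\big(2L_m\rho L_m^\dagger-\{L_m^\dagger L_m,\rho\}\big),$$

$$H=H_{\rm s}+\sum_{xy}\varepsilon_{xy}a_x^\dagger a_y+\lambda\sum_x(a_x^\dagger c_x+c_x^\dagger a_x).\tag{1}$$

The matrix $\varepsilon$ contains the detuning $-\delta$ and a finite-range hopping of strength $J$. The Hamiltonian $H_{\rm s}$ is a sum of finite-range, number-conserving terms, which may include strong interactions. Each jump operator $L_m$ acts on the system, has finite range, and changes the particle number by a definite amount.

Let $\mathcal L_{\rm s}$ be the Heisenberg generator of the system alone, $\omega$ its steady state, and $c_x(s)=e^{s\mathcal L_{\rm s}}c_x$. We define the matrices

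$$G^+_{xy}(s)=\omega\big(c_x(s)c_y^\dagger\big),\qquad G^-_{xy}(s)=\omega\big(c_y^\dagger c_x(s)\big),$$

$$\hat G^\pm(E)=\int_0^\infty e^{iEs}G^\pm(s)\,ds,\qquad A^\pm=\hat G^\pm+(\hat G^\pm)^\dagger.\tag{2}$$

Symbols without a superscript denote sums, so that $A=A^++A^-$ is the spectral function. We use two conditions.

**(M) Local rapid mixing** [14]. Every system operator $X$ supported in a ball of radius $r$ satisfies $\|e^{t\mathcal L_{\rm s}}X-\omega(X)\|\le K_0(1+r)^qe^{-\mu_0t}\|X\|$.

**(V) Visibility.** $A(E)\ge a_0>0$ for all $E$ within a fixed distance $\eta$ of the spectrum of $\varepsilon$.

Both are proved below for three classes of interacting models.

Suppose that the model is translation invariant in the bulk, and that the auxiliary band starts filled, empty, or in another state with exponentially decaying one-body correlations. Our main result is that the population at momentum $k$ is

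$$N_{{\rm a},k}(t)=\bar n_k+\big[N_{{\rm a},k}(0)-\bar n_k\big]e^{-\kappa_kt}+\Delta_k(t),\tag{3}$$

$$\kappa_k=\frac{\Omega^2}{4}A_k(\varepsilon_k),\qquad \bar n_k=\frac{A_k^-(\varepsilon_k)}{A_k(\varepsilon_k)},$$

where $A_k$ and $A_k^-$ belong to the infinite lattice. In an open box with shortest side $L$,

$$\sup_{t\ge0}|\Delta_k(t)|\le K\left[\Omega^2+\frac{1+|J|/\Omega^2}{L}\right].\tag{4}$$

The constant $K$ is independent of $k$, $L$ and $\Omega$. Theorem 2 in the Supplemental Material covers samples of any shape.

The proof has three steps. First, we dress each $a_x$ with a quasilocal cloud of system operators, so that the dressed operators obey a linear equation up to $O(\Omega^4)$. Second, we use anticommutation: a normalized superposition of odd quasilocal operators has bounded norm however far it spreads. The remainder therefore stays $O(\Omega^4)$ as the atoms propagate, and accumulates to $O(\Omega^2)$ over their lifetime. Third, we compare the open and infinite lattices in a norm weighted by the distance to the boundary. The first step is a Heisenberg-picture form of adiabatic elimination [10,11], and bounds on smeared fermion fields go back at least to Ref. [15].

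*Interacting Hatano-Nelson and Rice-Mele models.*—For a system with loss only, let $h=h_0-i\Gamma$ be its single-particle non-Hermitian Hamiltonian. Theorem 3 proves (M) and (V) for arbitrary finite-range interactions and many-body losses whenever $\Gamma\ge\gamma_0>0$. It also covers two-species models in which only one species decays. In both cases $\bar n_k=0$ and

$$\kappa_k=-\frac{\Omega^2}{2}\,{\rm Im}\big[(\varepsilon_k-h_k)^{-1}\big]_{11}.\tag{5}$$

Expanding the resolvent in eigenvectors gives the line shape of Ref. [1], whose poles are the complex Bloch energies. Equation (5) also holds at exceptional points, where that expansion fails. Interactions affect only the error $\Delta_k$.

The first case includes the Hatano-Nelson chain, $h_k=2J_s\cos k+2ig\sin k-2i\gamma$ with $\gamma>|g|$. The second includes the Rice-Mele chain of Ref. [1], with interaction $U_s\sum_xn_{x1}n_{x2}$, for every $U_s$ and for hoppings $|J_1|>|J_2|$. Its interspecies hopping block is $J_1$ plus $J_2$ times a shift, and so is bounded below by $|J_1|-|J_2|$. This proves the insensitivity to interactions that Ref. [1] observed numerically for four unit cells.

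*Lattices with gain and loss.*—Theorem 3 also treats gain and loss in a fixed ratio, including nonreciprocal channels, with any finite-range number-conserving $H_{\rm s}$. The steady state then has a finite density, and interactions enter $A_k$. The rate in Eq. (3) measures this many-body spectral function, whose poles are the coherent Liouvillian quasiparticles of Ref. [8].

*Absorption length.*—The term $|J|/(\Omega^2L)$ in Eq. (4) is physical. Atoms reflected at an edge reverse their momentum and are then absorbed at a different rate. Reference [1] noticed such reflections in simulations. In Section S-5 we prove that they leave a finite error in the Hatano-Nelson chain as $\Omega\to0$ with $L\Omega^2/|J|$ fixed and small. Weakening the probe therefore does not by itself improve the measurement. Choosing $\Omega^2\sim L^{-1/2}$ gives an error $O(L^{-1/2})$, and a flat auxiliary band allows $O(L^{-1})$.

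*Site-resolved spectroscopy.*—Theorem 1 controls the whole auxiliary one-body density matrix and needs no translation invariance. For a lossy system probed by a filled flat band, it gives

$$\sup_{x,t}\Big|\langle a_x^\dagger a_x\rangle_t-\big[e^{-\lambda^2t\hat G}e^{-\lambda^2t\hat G^\dagger}\big]_{xx}\Big|\le K\Omega^2,\tag{6}$$

where $\hat G=i[(-\delta-h)^{-1}]_{11}$ is a block of the resolvent of the actual sample. Signals from edge modes and disorder are thus controlled as accurately as bulk signals.

In summary, we have proved the absorption law for interacting open fermionic lattices, uniformly in time and size, and identified the length that governs its boundary error. The result has limits. It does not cover interacting bosons, or number-conserving Liouvillians such as the Rice-Mele and asymmetric-jump examples of Ref. [8], which violate (M). The constants depend on the interaction and damping strengths and have not been optimized. Finally, the bounds concern the measured signal, and do not address the conditioning of a fit to nearly coincident poles.

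## References

[1] K. Li and Y. Xu, Phys. Rev. Lett. **129**, 093001 (2022); arXiv:2201.09469.

[2] M.-M. Cao *et al.*, Phys. Rev. Lett. **130**, 163001 (2023).

[3] Y.-Y. Chen *et al.*, arXiv:2412.05870.

[4] S. Yao and Z. Wang, Phys. Rev. Lett. **121**, 086803 (2018).

[5] L. Mao, T. Deng, and P. Zhang, arXiv:2104.09896.

[6] M. Pavliuk, A. Iliasov, E. J. Bergholtz, and T. Bzdušek, arXiv:2608.14508.

[7] A. Yang and C. Fang, arXiv:2612.04099.

[8] K. Li and M. Ueda, arXiv:2611.30441.

[9] E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).

[10] E. M. Kessler, Phys. Rev. A **86**, 012126 (2012).

[11] R. Azouit, F. Chittaro, A. Sarlette, and P. Rouchon, Quantum Sci. Technol. **2**, 044011 (2017).

[12] T. Ikeuchi and T. Mori, arXiv:2604.21366.

[13] V. Kashyap, G. Styliaris, S. Mouradian, J. I. Cirac, and R. Trivedi, arXiv:2404.11081.

[14] T. S. Cubitt, A. Lucia, S. Michalakis, and D. Pérez-García, Commun. Math. Phys. **337**, 1275 (2015).

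[15] D. D. Botvich and V. A. Malyshev, Commun. Math. Phys. **91**, 301 (1983).

[16] F. Schwarz *et al.*, arXiv:1604.02050.

[17] D. Poulin, Phys. Rev. Lett. **104**, 190401 (2010); T. Barthel and M. Kliesch, Phys. Rev. Lett. **108**, 230504 (2012).

[18] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202**, no. 950 (2009).

[19] D. Stilck França and R. García-Patrón, Nat. Phys. **17**, 1221 (2021).

[20] L. Gao and C. Rouzé, Arch. Ration. Mech. Anal. **245**, 183 (2022).

---

# Supplemental Material

Section S-1 collects locality estimates. Section S-2 derives the closed equation for the auxiliary levels, and Section S-3 bounds the boundary error. Section S-4 verifies (M) and (V) for interacting models. Section S-5 shows that the error scales are optimal.

## S-1. Locality estimates for dissipative fermions

### A. Conventions

The lattice $\Lambda$ is a finite subset of $\mathbb Z^d$ or a periodic lattice, and $|x-y|$ is the sup-norm distance. The letters $K,\mu,v$ denote positive constants that may change from line to line. They depend only on:

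- the dimension and the number of modes per cell;
- upper bounds on the range, norm and number per cell of the terms in Eq. (1), including $|J|$ and $|\delta|$;
- the constants in the stated hypotheses.

The coupling $\lambda$ is smaller than such a constant. The initial state is assumed to commute with the system parity and with the auxiliary parity. The system need not start in its steady state.

To evolve odd operators, we attach a spectator Majorana operator $\chi_m$ to a site in the support of each odd $L_m$ and set $\tilde L_m=\chi_mL_m$. For even $L_m$ we set $\tilde L_m=L_m$. Then

$$\mathcal L_{\rm s}X=i[H_{\rm s},X]+\sum_m\big(2\tilde L_m^\dagger X\tilde L_m-\{\tilde L_m^\dagger\tilde L_m,X\}\big).$$

This generator preserves the algebra without spectators. It reproduces Eq. (1) on even observables and supplies the usual fermionic sign on odd ones [16]. The full generator is $\mathcal L=\mathcal L_0+\lambda\mathcal V$, where

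$$\mathcal L_0=\mathcal L_{\rm s}+i[a^\dagger\varepsilon a,\,\cdot\,],\qquad \mathcal V=i\sum_x[a_x^\dagger c_x+c_x^\dagger a_x,\,\cdot\,].$$

Any partial sum of the local terms generates a contraction in operator norm. All terms are built from even operators, which commute with operators of disjoint support, so the dissipative Lieb-Robinson bound [17] applies. Let $X$ be supported in a ball of radius $r_0$, and let $\mathcal L_0^{(r)}$ contain the terms inside the concentric ball of radius $r$. Then

$$\|e^{s\mathcal L_0}X-e^{s\mathcal L_0^{(r)}}X\|\le K(1+r)^{2d}e^{vs-(r-r_0)}\|X\|.\tag{S1}$$

The failure of the Leibniz rule is measured by

$$\Theta(P,Q)\equiv\mathcal L(P^\dagger Q)-(\mathcal LP)^\dagger Q-P^\dagger\mathcal LQ=2\sum_m[P,\tilde L_m]^\dagger[Q,\tilde L_m].\tag{S2}$$

The same form results if $\mathcal L$ is replaced by $\mathcal L_{\rm s}$. It vanishes if $P$ or $Q$ is an auxiliary operator.

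For a system operator $X$ and an auxiliary operator $M$, define $\mathbb E(XM)=\omega(X)M$. By (M) the steady state is unique, so it inherits the $U(1)$ symmetry of $\mathcal L_{\rm s}$. Hence $\omega$ vanishes on operators that change the particle number, and $\mathbb E$ vanishes on operators of odd system parity.

### B. Quasilocal operators

We write $X=O_x(\alpha)$ if $X=\sum_{r\ge0}X_r$, where $X_r$ is supported in the ball of radius $r$ about $x$ and $\|X_r\|\le K\alpha e^{-\mu r}$. The $X_r$ are required to have the parities of $X$ and bounded degree in the auxiliary operators. A family $P=(P_x)$ is *local* if $P_x=O_x(1)$ for all $x$. We set $P(f)=\sum_xf_xP_x$.

Both $\mathcal V$ and $\mathcal L_0$ preserve local families. So does multiplication by a matrix with entries bounded by $Ke^{-\mu|x-y|}$. Such a matrix has norm at most $K$ by the Schur test.

**Lemma 1.** (a) If $P,Q$ are odd local families, then

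$$\|P(f)\|\le K\|f\|_2,\qquad \|\{P_y,Q_x\}\|\le Ke^{-\mu|x-y|},\qquad \Theta(P_y,Q_x)=O_x(e^{-\mu|x-y|}).$$

(b) Assume (M). If $X=O_x(1)$ and $\mathbb EX=0$, then $e^{s\mathcal L_0}X=O_x(e^{-\mu s})$.

(c) Assume (M). If $Y$ is a local family with $\mathbb EY=0$, then

$$\mathcal RY=\int_0^\infty e^{i\varepsilon s}e^{s\mathcal L_0}Y\,ds$$

is a local family and $(\mathcal L_0+i\varepsilon)\mathcal RY=-Y$. Here matrices act on the site index of the family.

*Proof.* (a) Pieces of radii $r$ and $r'$ contribute to the anticommutator or to $\Theta$ only if $r+r'\ge|x-y|-K$. Summing over such pieces gives the last two claims. The first follows from

$$\|P(f)\|^2\le\|\{P(f)^\dagger,P(f)\}\|\le K\sum_{xy}|f_x||f_y|e^{-\mu|x-y|}.$$

(b) Expand $X_r$ in auxiliary Majorana monomials. There are polynomially many in $r$, and each coefficient is a system operator of norm at most $\|X_r\|$. Apply (M) to each coefficient and use $\sum_r\mathbb EX_r=0$. The auxiliary evolution is isometric and commutes with $\mathcal L_{\rm s}$, so $\|e^{s\mathcal L_0}X\|\le Ke^{-\mu s}$.

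For $r\ge4vs$, approximate $e^{s\mathcal L_0}X$ by $e^{s\mathcal L_0^{(r)}}\sum_{r'\le r/2}X_{r'}$. By Eq. (S1) the error is at most $Ke^{-\mu r}$. For $r<4vs$, approximate it by zero. In both cases the error is at most $Ke^{-\mu(r+s)}$, after reducing $\mu$. Differences of successive approximants give the required decomposition.

(c) We have $|(e^{i\varepsilon s})_{xy}|\le\min(1,Ke^{vs-|x-y|})$. Multiplied by the factor $e^{-\mu s}$ from (b), this decays exponentially in $s+|x-y|$. The integral is therefore local. The identity follows by integrating $\partial_se^{s(\mathcal L_0+i\varepsilon)}Y$. ∎

### C. Expectation values in the coupled system

We write $\langle X\rangle_t={\rm Tr}[\rho(t)X]$.

**Lemma 2.** Assume (M). The following bounds hold for all $t\ge0$.

(a) If $Y=O_x(1)$ has odd system parity and odd auxiliary parity, then $|\langle Y\rangle_t|\le K\lambda$.

(b) If $D=O_x(1)$ is an even system operator, then $|\langle D\rangle_t-\omega(D)|\le K(e^{-\mu t}+\lambda^2)$.

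(c) If $B$ is an odd local family of system operators, the matrix $\langle a_y^\dagger B_x\rangle_t$ has norm at most $K\lambda$.

*Proof.* For even $X$, Duhamel's formula gives

$$\langle X\rangle_t=\langle e^{t\mathcal L_0}X\rangle_0+\lambda\int_0^t\langle\mathcal Ve^{s\mathcal L_0}X\rangle_{t-s}\,ds.\tag{S3}$$

For $X=Y$, the first term vanishes by parity, and the integrand is at most $Ke^{-\mu s}$ by Lemma 1(b). This proves (a).

For $X=D-\omega(D)$, the first term is at most $Ke^{-\mu t}$. The operator in the integrand is $O_x(e^{-\mu s})$ and has both parities odd. By (a), its expectation is at most $K\lambda e^{-\mu s}$. This proves (b).

For (c), take $X=a(f)^\dagger B(g)$ with unit vectors $f,g$. The first term again vanishes. Also $e^{s\mathcal L_0}X=a(f')^\dagger(e^{s\mathcal L_{\rm s}}B)(g)$ with $\|f'\|_2=1$. Since $\mathcal V$ is a derivation, Lemma 1(a,b) bounds the integrand by $Ke^{-\mu s}$. ∎

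## S-2. Closed equation for the auxiliary levels

Let $C_{xy}(t)=\langle a_y^\dagger a_x\rangle_t$. Since $\mathcal Va=-ic$, the first-order dressing of $a$ is $B=\mathcal R\mathcal Va=-i\mathcal Rc$. This is an odd local family of system operators. Define

$$\Sigma_{xy}=i\omega(\{B_x,c_y^\dagger\}),\qquad S_{xy}=\omega\big(\Theta(B_y,B_x)\big),\qquad Z=-i\varepsilon-\lambda^2\Sigma.\tag{S4}$$

Equivalently, $\Sigma=\int_0^\infty e^{i\varepsilon s}G(s)\,ds$. By Lemma 1(a), the entries of $\Sigma$ and $S$ decay exponentially.

**Theorem 1.** Let $C_{\rm eff}$ solve

$$\dot C_{\rm eff}=ZC_{\rm eff}+C_{\rm eff}Z^\dagger+\lambda^2S,\qquad C_{\rm eff}(0)=C(0).\tag{S5}$$

(a) Under (M), $\|C(t)-C_{\rm eff}(t)\|\le K(\lambda^2+\lambda^4t)$ for $t\le\lambda^{-4}$.

(b) Under (M) and (V), $\|e^{tZ}\|\le Ke^{-\mu\lambda^2t}$ and $\|C(t)-C_{\rm eff}(t)\|\le K\lambda^2$ for all $t\ge0$.

*Proof.* We first construct the dressed operators. Because $B$ is odd,

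$$\mathcal VB_x=i\sum_y\big(a_y^\dagger\{c_y,B_x\}-\{c_y^\dagger,B_x\}a_y\big).$$

The first anticommutator changes the particle number, so $\mathbb E(\mathcal VB+\Sigma a)=0$. We may therefore define

$$B'=\mathcal R(\mathcal VB+\Sigma a),\qquad B''=\mathcal R(\mathcal VB'+\Sigma B).$$

The second definition is allowed because $B'$ has even system parity, so $\mathcal VB'+\Sigma B$ has odd system parity. Set

$$\tilde a=a+\lambda B+\lambda^2B'+\lambda^3B''.$$

Using $\mathcal L_0a=-i\varepsilon a$ and Lemma 1(c), the terms of order up to $\lambda^3$ in $\mathcal L\tilde a-Z\tilde a$ cancel. We obtain

$$\mathcal L\tilde a=Z\tilde a+\lambda^4R,\qquad R=\mathcal VB''+\Sigma B'+\lambda\Sigma B'',\tag{S6}$$

where $R$ is an odd local family.

Next, let $\tilde C_{xy}=\langle\tilde a_y^\dagger\tilde a_x\rangle_t$. By Lemma 1(a), any matrix $\langle P_y^\dagger Q_x\rangle_t$ formed from odd local families has norm at most $K$. Together with Lemma 2(c), this gives

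$$\|\tilde C(t)-C(t)\|\le K\lambda^2.\tag{S7}$$

Equations (S2) and (S6) give

$$\partial_t\tilde C_{xy}=(Z\tilde C+\tilde CZ^\dagger)_{xy}+\lambda^4\langle R_y^\dagger\tilde a_x+\tilde a_y^\dagger R_x\rangle_t+\langle\Theta(\tilde a_y,\tilde a_x)\rangle_t.$$

The middle term is a matrix of norm at most $K\lambda^4$. The bare operators $a$ drop out of $\Theta$, so

$$\Theta(\tilde a_y,\tilde a_x)=\lambda^2\Theta(B_y,B_x)+\lambda^3\big[\Theta(B_y,B'_x)+\Theta(B'_y,B_x)\big]+O_x(\lambda^4e^{-\mu|x-y|}).$$

Apply Lemma 2(b) to the first term and Lemma 2(a) to the second. Both carry the factor $e^{-\mu|x-y|}$ from Lemma 1(a), so the Schur test gives

$$\|\partial_t\tilde C-Z\tilde C-\tilde CZ^\dagger-\lambda^2S\|\le K(\lambda^4+\lambda^2e^{-\mu t}).$$

Integrating and using Eq. (S7), we find

$$\|C(t)-C_{\rm eff}(t)\|\le K\lambda^2(1+\|e^{tZ}\|^2)+K\int_0^t\|e^{(t-s)Z}\|^2(\lambda^4+\lambda^2e^{-\mu s})\,ds.\tag{S8}$$

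It remains to bound $e^{tZ}$, which need not be a contraction. Equation (S6) implies

$$e^{tZ}\tilde a=e^{t\mathcal L}\tilde a-\lambda^4\int_0^te^{(t-s)\mathcal L}e^{sZ}R\,ds.$$

Smear this identity with a unit vector, and use $\|\tilde a(f)\|\ge(1-K\lambda)\|f\|_2$. This gives $\|e^{tZ}\|\le K+K\lambda^4\int_0^t\|e^{sZ}\|ds$. By Gronwall's inequality, $\|e^{tZ}\|\le Ke^{K\lambda^4t}$, and (a) follows from Eq. (S8).

For (b), let $f$ be a unit vector and $f_s=e^{-i\varepsilon s}f$. For $\lambda^2\tau\le1$, the Dyson series gives

$$\|e^{\tau Z}f\|^2=1-\lambda^2I+O(\lambda^4\tau^2),\qquad I=2\,{\rm Re}\int_0^\tau ds\int_0^\infty du\,\langle f_{s+u},G(u)f_s\rangle.$$

Lemma 1 gives $\|G(u)\|\le Ke^{-\mu u}$. Restricting the integral to $s+u\le\tau$ therefore changes $I$ by at most $K$. By Parseval's identity, the restricted integral equals

$$\int\frac{dE}{2\pi}\langle\phi(E),A(E)\phi(E)\rangle,\qquad \phi(E)=\int_0^\tau e^{iEs}f_s\,ds.$$

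The total weight $\int\|\phi\|^2dE/2\pi$ is $\tau$. In the eigenbasis of $\varepsilon$ we have $|\phi_j(E)|\le2|f_j|/|E-\varepsilon_j|$, so the weight farther than $\eta$ from the spectrum is at most $K$. Condition (V) and $\|A(E)\|\le K$ now yield $I\ge a_0\tau-K$.

Fix $\tau$ so that $I\ge a_0\tau/2$. For small $\lambda$ we then have $\|e^{\tau Z}\|^2\le1-\lambda^2a_0\tau/4$. Iterating proves the decay of $e^{tZ}$, and Eq. (S8) completes (b). ∎

To identify the coefficients, fix a real $E$ and set $B^E=-i\int_0^\infty e^{iEs}c(s)\,ds$. Then $\mathcal L_{\rm s}B^E=ic-iEB^E$. Stationarity of $\omega$ and Eq. (S2) give

$$\omega\big(\Theta(B^E_y,B^E_x)\big)=i\omega(c_y^\dagger B^E_x)-i\omega(B_y^{E\dagger}c_x)=A^-_{xy}(E).\tag{S9}$$

Similarly, $\omega(\Theta(B_x^{E\dagger},B_y^{E\dagger}))=A^+_{xy}(E)$. Hence $A^\pm\ge0$.

On a translation-invariant periodic lattice, the momentum-$k$ component of $B$ equals that of $B^{\varepsilon_k}$. Therefore

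$$2\,{\rm Re}\,\Sigma_k=A_k(\varepsilon_k),\qquad S_k=A^-_k(\varepsilon_k),\tag{S10}$$

and Eq. (S5) becomes the rate equation solved by Eq. (3).

## S-3. Boundary error at all times

Consider a translation-invariant model and a finite sample $\Lambda\subset\mathbb Z^d$. The terms in the sample may differ from those of the bulk within a fixed distance of the boundary. Assume (M) and (V), with common constants, on $\Lambda$ and on all large periodic lattices. Let $d_x$ be the distance from $x$ to $\mathbb Z^d\setminus\Lambda$.

### A. Comparison of the coefficients

The following argument is of the type used for the stability of rapidly mixing systems in Ref. [14].

**Lemma 3.** The entries of $G^\pm$, $\Sigma$ and $S$ on periodic lattices converge as the size grows. The limits satisfy Eq. (S10) with $A_k(\varepsilon_k)\ge a_0$. For $x,y\in\Lambda$,

$$|\Sigma_{xy}-\Sigma^\infty_{xy}|+|S_{xy}-S^\infty_{xy}|\le Ke^{-\mu(|x-y|+d_x)}.$$

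*Proof.* Compare two lattices, with steady states $\omega$ and $\omega'$, whose terms agree on the ball of radius $r/2$ about $x$, with $r$ large. Let $X$ be supported within distance $r/4$ of $x$, and evolve it for a time $r/(8v)$. By Eq. (S1) and (M),

$$|\omega(X)-\omega'(X)|\le Ke^{-\mu r}\|X\|.$$

Now let $|z-x|\le r/10$. In the integral defining $B_z$, discard times $s>\theta r$ and sites farther than $r/20$ from $z$. Then restrict $\mathcal L_{\rm s}$ and $\varepsilon$ to the ball of radius $r/4$ about $x$. For a small constant $\theta$, this changes $B_z$ by at most $Ke^{-\mu r}$ in norm, and it gives the same operator on both lattices.

By stationarity,

$$S_{xy}=-\omega\big((\mathcal L_{\rm s}B_y)^\dagger B_x+B_y^\dagger\mathcal L_{\rm s}B_x\big),\qquad \mathcal L_{\rm s}B=ic-i\varepsilon B.$$

Thus $S_{xy}$, like $\Sigma_{xy}$, is the expectation of a bounded number of products of the $B_z$, the $c_z$ and their adjoints, with $z$ near $x$ or $y$. For $|x-y|\le r/20$, the entries on the two lattices therefore differ by at most $Ke^{-\mu r}$. For $|x-y|>r/20$, each entry is separately at most $Ke^{-\mu|x-y|}$.

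Comparing two periodic lattices proves convergence, and the same argument applies to $G^\pm(s)$. Equation (S10) and the lower bound pass to the limit by uniform exponential decay. Comparing $\Lambda$ with a large periodic lattice, with $r=d_x$, proves the estimate. ∎

### B. Momentum-resolved signal

Let $f_x=e^{ik\cdot x}/\sqrt N$ on $\Lambda$, so that $N_{{\rm a},k}(t)=\langle f,C(t)f\rangle$.

**Theorem 2.** Suppose that $|C_{xy}(0)|\le Ke^{-\mu|x-y|}$. There is a constant $\ell_0$ such that the error in Eq. (3) satisfies

$$\sup_{t\ge0}|\Delta_k(t)|\le K(\lambda^2+b),\qquad b=\frac1N\sum_{x\in\Lambda}e^{-d_x/\ell},\qquad \ell=\ell_0\Big(1+\frac{|J|}{\lambda^2}\Big).$$

For a box with shortest side $L$, we have $b\le2d\ell/L$, which gives Eq. (4).

*Proof.* By Theorem 1(b), we may replace $C$ by $C_{\rm eff}$. With $f(t)=e^{tZ^\dagger}f$,

$$\langle f,C_{\rm eff}(t)f\rangle=\langle f(t),C(0)f(t)\rangle+\lambda^2\int_0^t\langle f(s),Sf(s)\rangle\,ds.\tag{S11}$$

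Let $W$ be the diagonal matrix with entries $W_x=e^{-d_x/2\ell}\le1$. Then $\|Wf\|^2=b$. The off-diagonal entries of $Z$ are at most $K(|J|+\lambda^2)e^{-\mu|x-y|}$, and $|d_x-d_y|\le|x-y|$. Hence

$$\|W^{-1}Z^\dagger W-Z^\dagger\|\le K\frac{|J|+\lambda^2}{\ell}=\frac{K\lambda^2}{\ell_0}.$$

For large $\ell_0$, the Dyson series and Theorem 1(b) give

$$\|W^{-1}e^{tZ^\dagger}W\|\le Ke^{-\mu\lambda^2t}.\tag{S12}$$

Let $z$ be the eigenvalue of $Z^{\infty\dagger}$ on the plane wave, so that $2\,{\rm Re}\,z=-\kappa_k\le-a_0\lambda^2$. Introduce the cutoff $\varphi_x=1-e^{-d_x/\ell}$, which vanishes outside $\Lambda$. Extend $f$ to $\mathbb Z^d$ as a plane wave. The residual $\xi=(Z^\dagger-z)\varphi f$ has components

$$\xi_x=\sum_{y\in\Lambda}(Z^\dagger-Z^{\infty\dagger})_{xy}\varphi_yf_y+\sum_{y\in\mathbb Z^d}Z^{\infty\dagger}_{xy}(\varphi_y-\varphi_x)f_y.$$

In the first sum, use Lemma 3, the agreement of the hoppings away from the boundary, and $\varphi_y\le d_y/\ell$. In the second, use

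$$|\varphi_y-\varphi_x|\le W_x^2\,\frac{|x-y|}{\ell}\,e^{|x-y|/\ell}.$$

For large $\ell_0$, both sums are at most $K\lambda^2W_x^2/\sqrt N$. Thus $\|W^{-1}\xi\|\le K\lambda^2\sqrt b$.

Since $f=\varphi f+W^2f$, the deviation $u(t)=f(t)-e^{tz}f$ equals

$$u(t)=(e^{tZ^\dagger}-e^{tz})W^2f+\int_0^te^{(t-s)Z^\dagger}\xi\,e^{sz}\,ds.$$

Equation (S12) then gives $\|W^{-1}u(t)\|\le K\sqrt b\,e^{-\mu\lambda^2t}$, after reducing $\mu$.

Let $Q$ be either $C(0)$ or $S$. Its entries decay exponentially, so $|(Qf)_x|\le K/\sqrt N$ and $\|WQf\|\le K\sqrt b$. Using $|\langle u,Qf\rangle|\le\|W^{-1}u\|\,\|WQf\|$ and $\|u\|\le\|W^{-1}u\|$, we obtain

$$\big|\langle f(t),Qf(t)\rangle-e^{-\kappa_kt}\langle f,Qf\rangle\big|\le Kb\,e^{-\mu\lambda^2t}.$$

Finally, Lemma 3 gives $\langle f,Sf\rangle=A_k^-(\varepsilon_k)+O(b)$. Substituting into Eq. (S11) proves the theorem. The bound for a box follows from $\sum_{j\ge1}e^{-j/\ell}\le\ell$, applied to each face. ∎

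## S-4. Mixing and visibility at arbitrary interaction strength

For systems with loss only, write $H_{\rm s}=c^\dagger h_0c+H_{\rm int}$, where each term of $H_{\rm int}$ annihilates states with fewer than two atoms. The linear jump operators define $\Gamma$ through $\sum L_m^\dagger L_m=c^\dagger\Gamma c$, and $h=h_0-i\Gamma$. Here $c$ includes all internal modes.

**Theorem 3.** Conditions (M) and (V) hold, with constants independent of $\Lambda$, in each of the following cases.

(a) Every $L_m$ is a homogeneous polynomial of positive degree in annihilation operators, and $\Gamma\ge\gamma_0>0$.

(b) There are two species, and the only jumps are $\sqrt{\gamma_0}\,c_{x2}$. Each term of $H_{\rm int}$ conserves both species, and the interspecies block of $h$ satisfies $\|h_{21}u\|\ge\beta\|u\|$ with $\beta>0$. The probe couples to species 1.

(c) The jumps come in pairs $\sqrt{1-\nu}\,l_m$ and $\sqrt\nu\,l_m^\dagger$, with $0<\nu<1$. The $l_m$ are local linear combinations of annihilation operators, and they include $\sqrt{\gamma_0}\,c_{x\alpha}$ for every mode.

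In cases (a) and (b), $\omega$ is the vacuum, $G^-=S=0$, and $\hat G(E)=i[(E-h)^{-1}]_{11}$.

### A. Loss only

*Proof of (a) and (b).* Fix $x_0$ and set $w_x=e^{-\theta|x-x_0|}$, with $\theta$ small. Define $N_w=\sum_{x\alpha}w_xn_{x\alpha}$. If a Hermitian operator $T$ on a set $I$ annihilates the vacuum of $I$, then $\pm T\le\|T\|N_I$, where $N_I$ counts the atoms in $I$.

On the support of any local term, $w$ equals its value $w_z$ at one site of that support, up to $K\theta w_z$. A constant weight commutes with each Hamiltonian term. For a jump, it contributes $-2w_zL_m^\dagger L_m$ times the number of atoms removed. The remainders annihilate the local vacuum and have norm at most $K\theta w_z$. Dropping the nonlinear losses, whose contribution is negative, we obtain

$$\mathcal L_{\rm s}N_w\le-2c^\dagger w^{1/2}\Gamma w^{1/2}c+K\theta N_w.\tag{S13}$$

In case (a) this gives $\mathcal L_{\rm s}N_w\le-\gamma_0N_w$ for small $\theta$.

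In case (b) we add an interspecies term, as in hypocoercivity [18]. Let $X_w=ic_2^\dagger wh_{21}c_1+{\rm H.c.}$, and let $N_{1,w}$ and $N_{2,w}$ be the weighted numbers of the two species. The quadratic part of $\mathcal L_{\rm s}X_w$ contains

$$-2c_1^\dagger h_{21}^\dagger wh_{21}c_1\le-(2\beta^2-K\theta)N_{1,w}.$$

All other contributions, including the commutator with $H_{\rm int}$, are sums of local Hermitian operators $T$ of norm at most $Kw_z$. Each satisfies $T\Pi=0$ and $\Pi_2T\Pi_2=0$. Here $\Pi$ projects on the vacuum of its support $I$, and $\Pi_2$ on the absence of species 2 in $I$. Consequently,

$$T=(1-\Pi_2)T(1-\Pi)+(1-\Pi)\Pi_2T(1-\Pi_2),$$

and in every state $|\langle T\rangle|\le2\|T\|\langle N_I\rangle^{1/2}\langle N_{2,I}\rangle^{1/2}$. Young's inequality gives

$$\mathcal L_{\rm s}X_w\le-\beta^2N_{1,w}+KN_{2,w}.$$

Set $F=N_w+\zeta X_w$, and choose first $\zeta$ and then $\theta$ small. With Eq. (S13), we obtain $N_w/2\le F\le2N_w$ and $\mathcal L_{\rm s}F\le-\mu F$.

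In both cases, positivity of the evolution and $\|N_w\|\le K$ imply $\|e^{t\mathcal L_{\rm s}}n_{x\alpha}\|\le Ke^{-\mu t}$ for every mode. Let $X$ be supported in a ball of radius $r$, with vacuum projector $\Pi$. The operator $X'=X-\langle0|X|0\rangle$ satisfies $\Pi X'\Pi=0$. In every state, therefore,

$$|\langle e^{t\mathcal L_{\rm s}}X'\rangle|\le2\|X'\|\,\langle e^{t\mathcal L_{\rm s}}(1-\Pi)\rangle^{1/2}\le K(1+r)^{d/2}e^{-\mu t/2}\|X\|.$$

An operator norm is at most twice the supremum of such expectations, so (M) holds.

For a one-particle state $\psi$ we have $\langle0|\mathcal L_{\rm s}X|\psi\rangle=-i\langle0|X|h\psi\rangle$, since interactions and many-body losses vanish on $\psi$. Hence $G^+(s)=[e^{-ihs}]_{11}$. The operators $c_x(s)$, $B_x$ and $\tilde L_m$ annihilate the vacuum, so $G^-=S=0$.

By (M), $e^{-ihs}$ decays, so $E-h$ is invertible for real $E$. For a vector $g$ on the probed modes, let $u=(E-h)^{-1}g$. Then

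$$\langle g,A(E)g\rangle=2\langle u,\Gamma u\rangle,\qquad\|g\|\le K\|u\|.$$

This proves (V) in case (a). In case (b), the second row of $(E-h)u=g$ reads $h_{21}u_1=(E-h_{22})u_2$. Thus $\|u\|\le K\|u_2\|$, and (V) follows again. ∎

### B. Gain and loss

We use entropy contraction, which is insensitive to Hamiltonian terms that preserve the steady state [19]. We need the following theorem of Gao and Rouzé [20]. Let $e^{t\mathcal D}$ be a GNS-symmetric quantum Markov semigroup on a matrix algebra, acting on states, with long-time limit $\mathcal P$. There is $\alpha>0$ such that, for every ancilla and every joint state $\rho$, the relative entropy obeys

$$D(e^{t\mathcal D}\rho\,\|\,\mathcal P\rho)\le e^{-\alpha t}D(\rho\,\|\,\mathcal P\rho).\tag{S14}$$

We apply this only to the thermal damping of one qubit.

*Proof of (c).* Let $\sigma$ be the product state with occupation $\nu$ in every mode. It is preserved by each Hamiltonian term and by each pair of jumps.

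Restrict the generator to a ball containing $n$ modes, and add one idle fermionic mode $e$. For an even state $\rho$, the reduced state $\rho_e$ is constant in time, and $D(\rho\|\sigma\otimes\rho_e)\le Kn$. By data processing, each Hamiltonian term and each pair of jumps contributes a nonpositive amount to the time derivative of this entropy.

Let $\mathcal D_i$ be the on-site dissipator of mode $i$, with long-time limit $\mathcal P_i$. In a Jordan-Wigner ordering that starts with $i$, it is the thermal damping of the first qubit. By Eq. (S14) and the chain rule for relative entropy, its contribution is at most $-\alpha D(\rho\|\mathcal P_i\rho)$. The $\mathcal P_i$ commute, and their product maps $\rho$ to $\sigma\otimes\rho_e$. The chain rule and data processing give

$$D(\rho\|\sigma\otimes\rho_e)=\sum_iD(\mathcal P_{<i}\rho\,\|\,\mathcal P_i\mathcal P_{<i}\rho)\le\sum_iD(\rho\|\mathcal P_i\rho),$$

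where $\mathcal P_{<i}=\prod_{j<i}\mathcal P_j$. The entropy therefore decays at rate $\alpha$, and Pinsker's inequality gives

$$\|e^{t\mathcal L_{\rm s}^{(r)}}X-\sigma(X)\|\le K\sqrt n\,e^{-\alpha t/2}\|X\|.$$

For odd $X$, this follows by multiplying $X$ by a Majorana operator of mode $e$. If $X$ is supported in a ball of radius $r_0$, take $r=r_0+2vt$ and use Eq. (S1). This proves (M) with $\omega=\sigma$.

To prove (V), note that products of the single-mode operators $1$, $c_i$, $c_i^\dagger$ and $n_i-\nu$ are orthogonal in the inner product $\sigma(X^\dagger Y)$. They are eigenoperators of the on-site part of $\mathcal L_{\rm s}$, and all but the identity decay at a rate of at least $\gamma_0$. The other jumps add positive terms to $\Theta$. Hence

$$\sigma(\Theta(X,X))\ge2\gamma_0\,\sigma(X^\dagger X)\qquad\text{whenever }\sigma(X)=0.$$

For a unit vector $g$, set $X=B^E(g)$ and $Y=c(g)$. From $(\mathcal L_{\rm s}+iE)X=iY$ and stationarity,

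$$i\nu=iE\,\sigma(Y^\dagger X)-\sigma\big((\mathcal L_{\rm s}Y)^\dagger X\big)-\sigma\big(\Theta(Y,X)\big).$$

By Lemma 1(a), both $\|\mathcal L_{\rm s}Y\|$ and $\sigma(\Theta(Y,Y))$ are at most $K$. The Cauchy-Schwarz inequality then gives $\nu\le K\sigma(\Theta(X,X))^{1/2}$. By Eq. (S9), $A(E)\ge A^-(E)\ge\nu^2/K^2$ for $E$ in any fixed bounded interval. ∎

## S-5. Optimality of the error scales

### A. Coupling strength

Take one lossy mode per cell, with $h=-i\gamma$ and $J=\delta=0$. Start with an empty system and a filled auxiliary band. Then $\kappa=2\lambda^2/\gamma$, and the auxiliary amplitude obeys

$$\dot\psi(t)=-\lambda^2\int_0^te^{-\gamma(t-s)}\psi(s)\,ds,\qquad\psi(0)=1.$$

At any fixed $t>0$,

$$\Delta(t)=|\psi(t)|^2-e^{-\kappa t}=\frac{2\lambda^2}{\gamma^2}(1-e^{-\gamma t})+O(\lambda^4).$$

The power $\Omega^2$ in Eq. (4) is therefore optimal.

### B. Absorption length

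**Theorem 4.** Consider the open Hatano-Nelson chain of $L$ sites with $0<|g|<\gamma$, probed by a filled band with nearest-neighbor hopping $J\ne0$ and $\delta=0$. Set $k=\pi/2$ and $t=L/(2|J|)$. Let $L\to\infty$ and $\lambda\to0$ with $u=\lambda^2t\le1$ fixed. Then

$$\Delta_k(t)=\frac{g\,u}{\gamma^2-g^2}+O(u^2)+o(1).$$

*Proof.* By Eq. (5), the bulk spectral functions at momenta $\pm\pi/2$ and zero energy are $A_{\pm\pi/2}=1/(\gamma\mp g)$. Since $S=0$ and $C(0)=1$, Theorem 1 and the Dyson series give

$$N_{{\rm a},k}(t)=1-\lambda^2\int_0^t\langle f_s,(\Sigma+\Sigma^\dagger)f_s\rangle\,ds+O(u^2+\lambda^2),\qquad f_s=e^{i\varepsilon s}f.$$

Extend $f$ to an odd function on a ring of $2(L+1)$ sites. The extension consists of two packets with momenta $\pm\pi/2$. For each packet, the Fourier weight farther than $M/L$ from its center is $O(1/M)$. Within that window, the nonlinear part of the phase accumulated up to time $t$ is $O(M^2/L)$. Choosing $M=L^{1/4}$ shows that the packets move rigidly in opposite directions at speed $2|J|$, up to $o(1)$ in norm.

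On the chain, $f_s$ is therefore the original wave on an interval of length $L(1-s/t)$ plus the reflected wave on an interval of length $Ls/t$, up to $o(1)$ uniformly in $s\le t$. Their cross terms contain sums of $(-1)^x/L$ and are $O(1/L)$. By Lemma 3 and the exponential decay of $\Sigma$, the ends of the chain and of the intervals also contribute $O(1/L)$. Hence

$$\langle f_s,(\Sigma+\Sigma^\dagger)f_s\rangle=\Big(1-\frac st\Big)A_{\pi/2}+\frac st\,A_{-\pi/2}+o(1).$$

Integrating over $s$ and subtracting $e^{-uA_{\pi/2}}$ leaves $u(A_{\pi/2}-A_{-\pi/2})/2+O(u^2)+o(1)$, as claimed. ∎

For small fixed $u$, the error stays bounded away from zero although $\Omega\to0$ and $L=2u|J|/\lambda^2\to\infty$. The length $|J|/\Omega^2$ in Eq. (4) therefore cannot be replaced by any asymptotically shorter one.
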